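\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\orho}{\overline{\rho}}

\begin{document}

\title{The Inverse Problem for Hard Core Gibbs Fields without Cluster Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Koralov states that a small density and a pair correlation
function, which vanishes near the origin and is close to the square of the
density elsewhere, are realized by a Gibbs field with a hard core pair
potential.

We give a short self-contained proof. The activity and the potential are
eliminated from the Kirkwood--Salsburg equations with a test particle, and the
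remaining equation is solved by one application of the contraction principle.
The bound on the density is explicit.
\end{abstract}

\medskip
{\bf Key words}: Gibbs Field, Pair Potential, Correlation Functions,
Kirkwood--Salsburg Equations, Inverse Problem.

\medskip
{\bf MSC Classification}: 60G55, 60G60, 82B21.

\section{Introduction}

Consider a gas of particles in $\R^d$ with a pair potential $\Phi$ and a small
activity $z$. It has a density $\orho_1$ and a pair correlation function
$\orho_2(x)$. The inverse problem asks whether $z$ and $\Phi$ can be chosen so
that $\orho_1$ and $\orho_2$ take prescribed values.

Ambartzumian and Sukiasian \cite{AS}, and Kuna, Lebowitz, and Speer \cite{KLS},
constructed point processes with prescribed $\orho_1$ and $\orho_2$ at low
density. These processes need not come from a pair potential. Uniqueness of the
potential was studied by Henderson \cite{He} and by Frommer, Hanke, and Jansen
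\cite{FHJ}. Assuming that the potential exists, Hanke \cite{H2} analyzed an
iterative method for computing it, and Frommer, Kuna, and Tsagkarogiannis
\cite{FKT} expressed it through the correlation functions of all orders.

Existence was proved by Koralov, in \cite{K1} on the lattice and in \cite{K2}
for hard core systems in $\R^d$. We know of no other proof of the latter result.
The argument in \cite{K2} expands the first two cluster functions in terms of
the Ursell functions, relying on the algebraic formalism in Chapter 4 of
\cite{R}. The Ursell functions of every order, and their dependence on the
potential, are then estimated by induction. This makes a system of two
equations for $z$ and $\Phi$ contracting in a weighted metric.

In this paper we prove the theorem of \cite{K2} without cluster functions,
Ursell functions, or expansions in the activity. There are two observations.
First, fix a test particle at a point $x$, which may be at infinity, and regard
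the correlation functions of the other particles as elements of a Banach algebra
of functions of $x$. The Kirkwood--Salsburg kernel does not depend on $x$, so
its elementary $L^1$ bound already controls the decay of correlations. Second,
the data of the inverse problem turn the first Kirkwood--Salsburg equation into
an explicit formula for $z$ and $\Phi$. Substituting this formula, we are left
with one equation $s=\alpha+\orho_1N(s)$, where $\alpha$ is fixed and $N$ is
bounded and Lipschitz near $\alpha$.

Several ingredients are borrowed. The norm defined by sums over separated sets,
and the plan of finding the potential by a contraction, come from \cite{K2}. The
treatment of the Kirkwood--Salsburg equations in a Banach space, including the
passage to infinite volume in Lemma \ref{direct}, follows Ruelle
\cite[Section 4.2]{R}. These equations were used in the field of fixed particles
in \cite{KLS}, and their dependence on the potential was studied in the supremum
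norm in \cite{H1}. The test particle is an idea of Percus \cite{P}. Formula
(\ref{param}) below is a version of the update rule used in numerical inversion,
as in Soper \cite{So} and Stones, Dullens, and Aarts \cite{SDA}. Everything that
we need from these works is proved here.

\section{Notations and Statement of the Result}

All functions below are real-valued, Borel, and defined everywhere, except that
the energy may equal $+\infty$. Let $B_R$ be the open ball of radius $R$ about
the origin. A finite set or sequence of points of $\R^d$ is called
\emph{separated} if all the mutual distances are at least one. We write
$\mathcal{C}$ for the class of separated sets, and $\mathcal{C}_0$ for those
which do not meet $B_1$. By comparing volumes, a separated set has at most $3^d$
points in $B_1$.

We describe a pair potential $\Phi$ by the function $g=e^{-\Phi}-1$. As in
\cite{K2}, we require that for some constants $a$ and $c$
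\begin{gather}
g(x)=g(-x)\geq -a>-1 \quad\text{for } |x|\geq 1, \label{a1}\\
g(x)=-1 \quad\text{for } |x|<1, \label{a2}\\
\sup_{\mathcal{X}\in\mathcal{C}_0}\sum_{x\in\mathcal{X}}|g(x)|\leq c<\infty.
\label{a3}
\end{gather}

The letters $Y,Z,V,W$ denote finite, possibly empty, sequences of points of
$\R^d$. We write $|Y|$ for the length, $(Y,Z)$ for the concatenation, and
$Z\subseteq V$ for a subsequence. For $\Lambda\subseteq\R^d$ we put
\[
\int_\Lambda F(V)\,dV=F(\emptyset)+\sum_{n=1}^\infty\frac1{n!}
\int_{\Lambda^n}F(v_1,\dots,v_n)\,dv_1\dots dv_n,
\]
and omit the subscript when $\Lambda=\R^d$.

Let $U(y_1,\dots,y_m)=\sum_{i<j}\Phi(y_i-y_j)$. The Gibbs measure with activity
$z>0$ in a bounded Borel set $\Lambda$ is $\Xi^{-1}z^{|V|}e^{-U(V)}dV$, where
$\Xi$ is the normalizing constant. Its correlation functions are
\begin{equation}\label{corr}
\rho^\Lambda(Y)=\Xi^{-1}\int_\Lambda z^{|Y|+|V|}e^{-U(Y,V)}\,dV .
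\end{equation}
We use this formula also when some points of $Y$ lie outside $\Lambda$.

Suppose that for each $m$ we have
$\rho^\Lambda(y_1,\dots,y_m)\to\rho_m(y_1,\dots,y_m)$ uniformly on bounded sets,
along every sequence of sets $\Lambda$ which eventually contain any given ball.
Then the $\rho_m$ are called the correlation functions of the system defined by
$(z,\Phi)$. They are translation invariant, since a translate of such a sequence
of sets is another one. The measures then converge as well. Indeed, by
inclusion-exclusion, the restriction of the Gibbs measure to a bounded set
$\Lambda_0\subseteq\Lambda$ has the density
$\int_{\Lambda_0}(-1)^{|Z|}\rho^\Lambda(Y,Z)\,dZ$, and the hard core bounds the
number of particles in $\Lambda_0$. The limit is the Gibbs field, and the
$\rho_m$ are its correlation functions.

We shall prove the following form of the main theorem of \cite{K2}.

\begin{theorem}\label{main}
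Let $0<r<1$, $M=1+3^d+r$, and $0<\orho_1\leq e^{-6M}/(60M^2)$. Let $\orho_2$ be
an even function on $\R^d$ which vanishes on $B_1$ and satisfies
\[
\sup_{\mathcal{X}\in\mathcal{C}_0}\sum_{x\in\mathcal{X}}
|\orho_2(x)-\orho_1^2|\leq r\orho_1^2 .
\]
Then there exist $z>0$ and a potential $\Phi$ satisfying
\eqref{a1}--\eqref{a3} such that the system defined by $(z,\Phi)$ has
$\rho_1\equiv\orho_1$ and $\rho_2(y,y+x)=\orho_2(x)$.
\end{theorem}

\noindent{\bf Remark.} Nothing is lost by considering Borel functions. A
Lebesgue measurable $\orho_2$ becomes Borel if it is redefined to be $\orho_1^2$
on a suitable symmetric null set outside $B_1$, and this preserves the
hypotheses.

\medskip
The proof is organized as follows. In Section \ref{ks} we show that a solution
of the Kirkwood--Salsburg equations with a test particle determines the
correlation functions. In Section \ref{eq} we eliminate $z$ and $\Phi$, and in
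Section \ref{pf} we solve the resulting equation. Section \ref{est} contains the
elementary estimate on the kernel which is used along the way.

\section{Correlation Functions and a Test Particle}\label{ks}

Add to $\R^d$ a point $\infty$, which is fixed by translations and by the
reflection $x\mapsto-x$. Let $\A$ be the space of functions $f$ on
$\R^d\cup\{\infty\}$ with
\[
\|f\|=|f(\infty)|+\sup_{\mathcal{X}\in\mathcal{C}}
\sum_{x\in\mathcal{X}}|f(x)-f(\infty)|<\infty .
\]
This norm is invariant under translations and the reflection. It dominates
$\sup|f|$ and is lower semicontinuous under pointwise limits, so $\A$ is
complete. Splitting each factor as $f(\infty)+(f-f(\infty))$ shows that
$\|ff'\|\leq\|f\|\,\|f'\|$. Thus $\A$ is a Banach algebra with $\|1\|=1$. A
function $g$ satisfying (\ref{a1})--(\ref{a3}) is regarded as an element of $\A$
with $g(\infty)=0$.

Let $E$ be the Banach space of functions $k(Y;x)$, $x\in\R^d\cup\{\infty\}$,
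with
\[
\|k\|=\sup_Y\|k(Y;\cdot)\|<\infty .
\]
No symmetry in $Y$ is assumed. Let $\one\in E$ be the indicator of
$Y=\emptyset$, and let $\alpha\in E$ be the indicator of $|Y|=1$.

For any $g\in\A$ with $g(\infty)=0$, the Kirkwood--Salsburg kernel is
\[
K_g(y,Y,Z)=\prod_{u\in Y}\bigl(1+g(u-y)\bigr)\prod_{v\in Z}g(v-y)
\]
if $Y$ is separated, and zero otherwise. For $k\in E$ and $f\in\A$ put
\begin{align*}
(T_gk)(y,Y;x)&=\int K_g(y,Y,Z)\,k(Y,Z;x)\,dZ,\\
(f\cdot k)(y,Y;x)&=f(x-y)\,k(y,Y;x),
\end{align*}
and let both functions vanish on the empty sequence. Directly from the
definitions,
\[
T_g\one=\alpha,\qquad \|f\cdot k\|\leq\|f\|\,\|k\| .
\]
The next lemma is proved in Section \ref{est}.

\begin{lemma}\label{kernel}
Let $g,g'\in\A$ vanish at $\infty$, and let $\|g\|,\|g'\|\leq\gamma$. Then for
all $y$ and $Y$
\[
\int|K_g|\,dZ\leq e^{2\gamma},\qquad
\int|K_g-K_{g'}|\,dZ\leq 2e^{2\gamma}\|g-g'\| .
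\]
The norms of the operators $T_g$ and $T_g-T_{g'}$ on $E$ obey the same bounds.
\end{lemma}

A particle at $x$ changes the activity at $y$ from $z$ to $z(1+g(x-y))$. This
leads to the following form of the Kirkwood--Salsburg equations.

\begin{lemma}\label{direct}
Let $g$ satisfy \eqref{a1}--\eqref{a3}, let $z>0$, and assume that
\[
q=z(1+\|g\|)e^{2\|g\|}<1 .
\]
Suppose that $k\in E$ satisfies
\begin{equation}\label{KS}
k=\one+z(1+g)\cdot T_gk .
\end{equation}
Then the correlation functions of the system $(z,\Phi)$ exist, and
\[
\rho_1=k(0;\infty),\qquad \rho_2(0,x)=\rho_1\,k(0;x)\quad\text{for }x\in\R^d .
\]
\end{lemma}

\begin{proof}
We agree that an argument $x=\infty$ of $U$ or $\rho^\Lambda$ is to be deleted.
In particular, $\rho^\Lambda(\infty)=\rho^\Lambda(\emptyset)=1$.

Adding a point $y$ to a sequence $W$ multiplies $e^{-U(W)}$ by
$\prod_{u\in W}(1+g(u-y))$. If $e^{-U(W)}\neq0$, then $W$ is separated, and this
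factor is at most $e^{\|g\|}$. Since $ze^{\|g\|}<1$, formula (\ref{corr}) gives
$\rho^\Lambda(y,Y)\leq\rho^\Lambda(Y)$, and so $0\leq\rho^\Lambda\leq1$.

Take $W=(Y,V,x)$ and expand the factors which correspond to $V$:
\[
e^{-U(y,Y,V,x)}=(1+g(x-y))\sum_{Z\subseteq V}K_g(y,Y,Z)\,e^{-U(Y,V,x)} .
\]
We insert this in (\ref{corr}) and integrate separately over $Z$ and the rest of
$V$, using $\frac1{n!}\binom nj=\frac1{j!\,(n-j)!}$. The sums are finite because
of the hard core. We obtain
\begin{equation}\label{KSL}
\rho^\Lambda(y,Y,x)=z(1+g(x-y))\int_\Lambda K_g(y,Y,Z)\,\rho^\Lambda(Y,Z,x)\,dZ .
\end{equation}

Let $\delta(R)$ be the supremum of
\[
|\rho^\Lambda(Y,x)-\rho^\Lambda(x)\,k(Y;x)|
\]
over all $x$, $\Lambda$, and $Y$ such that $u+B_R\subseteq\Lambda$ for every
$u\in Y$. The function $\delta$ is non-increasing and bounded by $1+\|k\|$. The
empty sequence contributes zero to it. For a sequence $(y,Y)$ admitted in
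$\delta(2R)$, multiply (\ref{KS}) by $\rho^\Lambda(x)$ and subtract it from
(\ref{KSL}). If all the points of $Z$ lie in $y+B_R$, then $(Y,Z)$ is admitted
in $\delta(R)$. By Lemma \ref{kernel}, such $Z$ contribute at most $q\delta(R)$.
For the other $Z$ we use
\[
z(1+g(x-y))\,|K_g(y,Y,Z)|\leq q\prod_{v\in Z}|g(v-y)| .
\]
Altogether,
\[
\delta(2R)\leq q\,\delta(R)+(1+\|k\|)
\Bigl(\exp\int_{\R^d}|g(v)|\,dv-\exp\int_{B_R}|g(v)|\,dv\Bigr).
\]
The function $g$ is integrable (see (\ref{L1})), so the last term tends to zero
as $R\to\infty$. Since $q<1$, it follows that $\delta(R)\to0$.

Taking $x=\infty$, we see that $\rho^\Lambda(Y)\to k(Y;\infty)$ uniformly on
bounded sets. Taking $x\in\R^d$ and $Y=(0)$, we get the formula for $\rho_2$.
\end{proof}

\section{Elimination of the Potential and the Activity}\label{eq}

Assume the hypotheses of Theorem \ref{main}, and put
\[
\eps=\orho_1,\qquad p(x)=\orho_2(x)/\eps^2,\qquad p(\infty)=1 .
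\]
Then $p$ is even, $p=0$ on $B_1$, $p\geq1-r$ outside $B_1$, and $\|p\|\leq M$.

By Lemma \ref{direct}, we need $z$, $g$, and a solution $k$ of (\ref{KS}) with
$k(0;\cdot)=\eps p$. We take $s=T_gk$ as the only unknown, and write
$w=s(0;\cdot)$. The condition $k(0;\cdot)=\eps p$ becomes $z(1+g)w=\eps p$,
which can be solved for both $z$ and $g$, since $g(\infty)=0$.

Accordingly, let $D=\{s\in E:\|s-\alpha\|\leq1/2\}$, and for $s\in D$ define
\begin{equation}\label{param}
w=s(0;\cdot),\qquad b=\frac pw,\qquad g=w(\infty)\,b-1,\qquad
z=\frac{\eps}{w(\infty)} .
\end{equation}
Since $\|w-1\|\leq1/2$, the geometric series gives $1/w\in\A$ and
$\|1/w\|\leq2$. We have $g(\infty)=0$ and $z(1+g)=\eps b$. As
$|w(\infty)|\leq\|s\|\leq3/2$, we also have
\begin{equation}\label{bounds}
\|b\|\leq2M,\qquad 1+\|g\|=\|1+g\|\leq3M,\qquad \|b\cdot s\|\leq3M .
\end{equation}
Define $Q:D\to E$ by
\[
Q(s)=\alpha+\eps\,T_g(b\cdot s),
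\]
where $b$ and $g$ depend on $s$ through (\ref{param}).

\begin{proposition}\label{fixed}
The map $Q$ has exactly one fixed point $s\in D$, and the corresponding function
$w$ is even.
\end{proposition}

Let us first deduce Theorem \ref{main}. Take $z$ and $g$ given by (\ref{param})
at the fixed point. Then $g$ is even. Since $1/2\leq w\leq3/2$, we have
$0<z\leq2\eps$ and $p/3\leq1+g\leq3p$. Hence (\ref{a1})--(\ref{a3}) hold with
$a=(2+r)/3$ and $c=3M$. Moreover, $q\leq6Me^{6M}\eps\leq1/10$. Put
\[
k=\one+\eps\,b\cdot s .
\]
Then $T_gk=Q(s)=s$, so $k$ satisfies (\ref{KS}), and
$k(0;\cdot)=\eps bw=\eps p$. By Lemma \ref{direct}, the system with activity $z$
and potential $\Phi=-\ln(1+g)$ has
\[
\rho_1=\eps p(\infty)=\orho_1,\qquad \rho_2(0,x)=\eps^2p(x)=\orho_2(x) .
\]
By translation invariance, this is the assertion of the theorem.

\section{Proof of the Main Result}\label{pf}

\begin{proof}[Proof of Proposition \ref{fixed}]
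Lemma \ref{kernel} with $\gamma=3M$, together with (\ref{bounds}), gives
\begin{equation}\label{self}
\|Q(s)-\alpha\|\leq3Me^{6M}\eps\leq1/2 .
\end{equation}
Thus $Q(D)\subseteq D$. Let $s,s'\in D$ and $t=\|s-s'\|$. From
$b-b'=p(w'-w)/(ww')$ we get $\|b-b'\|\leq4Mt$. Therefore each of $\|g-g'\|$ and
$\|b\cdot s-b'\cdot s'\|$ is at most $2Mt+\frac32\cdot4Mt=8Mt$. Using Lemma
\ref{kernel} again,
\begin{align*}
\|Q(s)-Q(s')\|
&\leq\eps\|T_g-T_{g'}\|\,\|b\cdot s\|
 +\eps\|T_{g'}\|\,\|b\cdot s-b'\cdot s'\|\\
&\leq\eps e^{6M}(48M^2+8M)\,t\leq\tfrac{56}{60}\,t .
\end{align*}
So $Q$ is a contraction of the closed ball $D$, and has a unique fixed point.

Replacing $s(Y;x)$ by $s(-Y;-x)$ preserves $D$. Since $p$ is even, it replaces
$w$, $b$, and $g$ by their reflections, and the change of variables $Z\mapsto-Z$
shows that it commutes with $Q$. By uniqueness, the fixed point satisfies
$s(Y;x)=s(-Y;-x)$. In particular, $w$ is even.
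\end{proof}

The following remarks are not needed for the theorem.

\medskip
\noindent{\bf Remark 1.} Since $1+g-p=b\,(w(\infty)-w)$, estimate (\ref{self})
gives $\|1+g-p\|\leq6M^2e^{6M}\eps$. For small $\eps$ one can therefore take
$a=c=r+6M^2e^{6M}\eps<1$ in (\ref{a1}) and (\ref{a3}).

\medskip
\noindent{\bf Remark 2.} The assumption $r<1$ served only to bound $p$ from
below. Theorem \ref{main} holds, with the same proof, for every finite $r$,
provided that $\inf_{|x|\geq1}\orho_2(x)>0$.

\medskip
\noindent{\bf Remark 3.} We also recover local uniqueness, which was noted in
\cite{K2}. Let $(z,g)$ be any pair as in Lemma \ref{direct}, with $q\leq1/3$,
for which $\rho_1=\orho_1$ and $\rho_2(0,x)=\orho_2(x)$ for all $x$. By the
geometric series, the linear equation $s=\alpha+T_g(z(1+g)\cdot s)$ has a
solution with $\|s-\alpha\|\leq q/(1-q)\leq1/2$. Lemma \ref{direct}, applied to
$k=\one+z(1+g)\cdot s$, gives $z(1+g)s(0;\cdot)=\eps p$. Thus (\ref{param})
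holds and $Q(s)=s$, so $(z,g)$ is the pair constructed above.

\section{Estimates on the Kernel}\label{est}

\begin{proof}[Proof of Lemma \ref{kernel}]
Finite subsets of a translate of $\mathbb{Z}^d$ are separated. Hence, for
$f\in\A$ with $f(\infty)=0$,
\begin{equation}\label{L1}
\int_{\R^d}|f(v)|\,dv=\int_{[0,1)^d}\sum_{n\in\mathbb{Z}^d}|f(v+n)|\,dv
\leq\|f\| .
\end{equation}
Fix $y$ and a separated $Y$. Write $K_g=P_g\,G_g(Z)$, where $P_g$ is the product
over $Y$ and $G_g(Z)$ is the product over $Z$. Then
\[
|P_g|\leq\exp\sum_{u\in Y}|g(u-y)|\leq e^\gamma,\qquad
\int|G_g|\,dZ=\exp\int_{\R^d}|g(v)|\,dv\leq e^\gamma .
\]
The segment from $g$ to $g'$ lies in the ball of radius $\gamma$.
Differentiating the two products along it, we obtain
\begin{gather*}
|P_g-P_{g'}|\leq e^\gamma\sum_{u\in Y}|(g-g')(u-y)|\leq e^\gamma\|g-g'\|,\\
\int|G_g-G_{g'}|\,dZ\leq\sum_{n=1}^\infty\frac{n\gamma^{n-1}}{n!}\,\|g-g'\|
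=e^\gamma\|g-g'\| .
\end{gather*}
These four inequalities give both bounds on the kernels.

Finally, $T_gk$ is Borel by Fubini's theorem. The kernel does not depend on $x$,
and the norm of $\A$ is a supremum of finite sums of absolute values. Applying
the triangle inequality under the integral to each such sum gives
$\|(T_gk)(y,Y;\cdot)\|\leq\|k\|\int|K_g|\,dZ$. The same argument applies to
$T_g-T_{g'}$.
\end{proof}

\end{document}
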